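\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathop{\rm f.p.}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title{An exact vacuum state for canonical quantum gravity\\
in the momentum representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Matschull's vacuum state for canonical gravity is a formal functional
integral, and it satisfies the Wheeler DeWitt equation only up to a divergent
term. When the ADM momentum is diagonalized, the integral becomes Gaussian. This
leads to a well defined wave functional, a determinant of the curl operator. It
exists on the positive definite momenta of every closed oriented three-manifold,
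for every flat $SO(3)$ bundle. We prove that it is diffeomorphism invariant and
that it solves the polynomial form of the full Lorentzian Wheeler DeWitt equation
exactly, with a local covariant point splitting and without an anomalous term.
It is annihilated by the self-dual curvature, but by no power of the determinant
of the metric.
\end{abstract}

\section{The classical constraints}\label{class}
We start from Lorentzian general relativity, without matter or a cosmological
constant, on a closed, connected, oriented three-manifold $\Sigma$. No symmetry
is imposed on the fields. In units $16\pi G_N=1$, the constraints on the spatial
metric $g_{mn}$ and its momentum $p^{mn}$ are \cite{dewitt}
\begin{equation}
\HH[v]=\int\dd^3x\;p^{mn}\mathcal L_vg_{mn},\qquad
\HH=g^{-1/2}\big(p^{mn}p_{mn}-\tfrac12(p^m{}_m)^2\big)-g^{1/2}R,
\end{equation}
where $g=\det g_{mn}$. For invertible metrics, $\HH=0$ is equivalent to the
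vanishing of
\begin{equation}\label{C}
\CC=g^{3/2}\HH
 =g\,\big(g_{mk}g_{nl}-\tfrac12g_{mn}g_{kl}\big)\,p^{mn}p^{kl}-g^2R .
\end{equation}
This is a homogeneous polynomial of degree five in $g_{mn}$ and its derivatives.
Indeed $2gR=\eps^{mkl}\eps^{nrs}g_{mn}R_{klrs}$, and no term of $R_{klrs}$
contains more than one inverse metric.

Matschull \cite{matschull} looked for a quantum state annihilated by the
curvature of Ashtekar's self-dual connection, and interpreted it as a vacuum. In
the metric representation, with our units and orientation, his proposal is
\begin{equation}\label{old}
\widetilde\Phi[g_{mn}]=\int_{e^a_me^a_n=g_{mn}}[\dd e]\;
 \exp\Big(-\frac1\hbar\int e^a\wedge\dd e^a\Big).
\end{equation}
Two problems remained. The integral over local rotations of the dreibein was not
defined. And the hamiltonian constraint came out as the Wheeler DeWitt operator
plus a term proportional to $\delta(0)$ that breaks local Lorentz invariance. He
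therefore proposed to weaken Dirac's conditions on physical states. Similar
integrals have since appeared for supergravity \cite{csordas} and for the
Chern Simons state \cite{kodama,paternoga}. They too are formal, or are evaluated
only asymptotically.

The idea of this article is that the quadratic restriction on the dreibein in
\eqref{old} disappears under a Fourier transformation in $g_{mn}$. What is left
is a free field theory in three dimensions. We use it to define a state without
any functional integration, and we prove that the state solves the constraints in
Dirac's original sense. The precise statement is in section~\ref{quant}. It rests
on a classical identity, which we derive first.

\subsection*{The momentum as a metric}
Throughout, $p^{mn}$ is smooth and positive definite. Such momenta form an open,
convex and diffeomorphism invariant cone $\mathcal P$. Each of them determines a
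Riemannian metric $h_{mn}$ by
\begin{equation}
p^{mn}=\sqrt h\,h^{mn},\qquad h_{mn}=(\det p)\,(p^{-1})_{mn}.
\end{equation}
This metric is independent of $g_{mn}$. The covariant derivative $D$, the Hodge
star, the exponential map and all distances will refer to $h_{mn}$.

A \emph{local polynomial} is a finite sum of terms
\begin{equation}\label{mono}
T\cdot D^{\alpha_1}g\cdots D^{\alpha_N}g,\qquad
|\alpha_1|+\dots+|\alpha_N|\le\nu .
\end{equation}
Here $g$ stands for the tensor $g_{mn}$, and $T$ is a tensor density built
locally from $h_{mn}$ and the orientation. The constraint $\CC$ is a local
polynomial with $N=5$ and $\nu=2$.

\subsection*{Dreibeins with vanishing self-dual connection}
Consider the following linear equation for three complex one-forms $e^a$:
\begin{equation}\label{lin}
\eps^{mkl}\partial_ke^a_l+\ii\,p^{mn}e^a_n=0,\qquad\text{that is,}\qquad
\dd e^a+\ii*e^a=0 .
\end{equation}
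We call a local polynomial \emph{null} if, at every point $x$, it vanishes
whenever $g_{mn}=e^a_me^a_n$ and $e^a$ is a formal power series solution of
\eqref{lin} at $x$.

It is enough to test this on solutions with $\det e(x)\ne0$, because every value
of $e(x)$ extends to a formal solution. To see this, take coordinates $y$ centred
at $x$, and suppose that $\dd e+\ii*e$ and $\dd*e$ are $O(|y|^j)$. The part of
degree $j$ of the first expression is then closed. We remove it by adding to $e$
a one-form of degree $j+1$. Next we add $\dd f$, with $f$ of degree $j+2$, to
remove the part of degree $j$ of $\dd*e$. This is possible because a Laplacian
with constant coefficients is surjective on polynomials. Induction on $j$ gives
the solution. Hence the $\nu$-jets of formal solutions form a vector space
$\mathcal S_x$ in which those with $\det e(x)\ne0$ are dense.

Now let $\det e\neq0$, and write
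$\dd e^a=\frac12\beta_{ab}\,\eps_{bcd}\,e^c\wedge e^d$. Equation \eqref{lin} says
that
\begin{equation}\label{beta}
(\det e)\,\beta_{ab}=-\ii\,p_{ab},\qquad p_{ab}=p^{mn}e^a_me^b_n ,
\end{equation}
so $\beta$ is symmetric. The spin connection $\omega^a=\omega_{ab}e^b$, defined by
$\dd e^a+\eps_{abc}\,\omega^b\wedge e^c=0$, is
$\omega_{ab}=\beta_{ab}-\frac12\delta_{ab}\tr\beta$. It is symmetric too, so
$\omega^a\wedge e^a=0$ and $\dd\omega^a\wedge e^a=\omega^a\wedge\dd e^a$.
Inserting this into
\[
R\;e^1\wedge e^2\wedge e^3
 =-2\big(\dd\omega^a+\tfrac12\eps_{abc}\,\omega^b\wedge\omega^c\big)\wedge e^a
\]
gives $R=(\tr\omega)^2-\tr\omega^2=\frac12(\tr\beta)^2-\tr\beta^2$. With
\eqref{beta} this becomes
\begin{equation}
gR=p_{ab}p_{ab}-\tfrac12(p_{aa})^2 .
\end{equation}
\emph{The constraint $\CC$ is therefore null.}

Moreover $\omega_{ab}=-\ii K_{ab}$, where
$K_{ab}=(\det e)^{-1}(p_{ab}-\frac12\delta_{ab}p_{cc})$ is the extrinsic
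curvature. So the self-dual connection $\omega+\ii K$ vanishes in the frame
$e^a$. As a connection on $T\Sigma$ it is rational in $g_{mn}$, since the factor
$\det e$ cancels against the one in the volume form. Its curvature, multiplied by
a suitable power of $g$, is thus another null polynomial.

The relation between divergence free frames and half-flat geometry is known
\cite{ajs,paternoga,fls,flamencourt}. What we use is that the condition is
\emph{linear} in $e^a$ when the ADM momentum is held fixed.

\section{Quantum theory}\label{quant}
Wave functionals are functions $\Psi[p]$ on $\mathcal P$, and the metric acts as
\begin{equation}\label{op}
\hat g_{mn}(x)=\ii\hbar\,\frac{\delta}{\delta p^{mn}(x)} .
\end{equation}
Everything that depends on $p^{mn}$ is ordered to the left. There are no dreibein
operators, and hence no Lorentz constraints.

\subsection*{The vacuum state}
Let $V$ be a flat $SO(3)$ vector bundle over $\Sigma$, for example the trivial
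one. Indices $a,b$ refer to local, covariantly constant orthonormal frames of
$V$. On $V$-valued one-forms we have the bilinear product
$(\alpha,\beta)=\int\dd^3x\,p^{mn}\alpha^a_m\beta^a_n$ and the symmetric operators
\begin{equation}
c=*\,\dd,\qquad \Delta=c^2+\dd\dd^\dagger,\qquad J=c+\ii,\qquad
Q=c-\ii-\ii\,\dd\dd^\dagger .
\end{equation}
Equation \eqref{lin} reads $Je=0$. Since $c\,\dd=0$ and $\dd^\dagger c=0$, we have
\begin{equation}\label{JQ}
JQ=QJ=\Delta+1 .
\end{equation}
So $J$ is invertible for every $p\in\mathcal P$, although it is not elliptic.

Multiply \eqref{old} by $\exp(-\frac\ii\hbar\int p^{mn}g_{mn})$ and integrate over
$g_{mn}$. If we ignore Jacobians and let the dreibein be arbitrary, we get
\begin{equation}\label{gauss}
\int[\dd e]\;\exp\Big(-\frac1\hbar\,(e,Je)\Big)\;\propto\;(\det J)^{-1/2}.
\end{equation}
This is the partition function of three self-dual vector fields \cite{townsend}
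with imaginary mass in the metric $h_{mn}$. The step is only formal. It suggests
the following definition and is not used in any proof.

Let $\lambda$ run over the non-zero eigenvalues of $c$, with multiplicity, and put
\begin{equation}
\Gamma_t[p]=\sum_{\lambda\ne0}f_t(\lambda),\qquad
f_t(\lambda)=-\int_\lambda^{\pm\infty}\dd\mu\;\frac{e^{-t(\mu^2+1)}}{\mu+\ii},
\end{equation}
where the sign is that of $\lambda$. The sum converges for $t>0$. As $t\to0$,
$f_t(\lambda)$ approaches $\log(\pm(\lambda+\ii))$ up to a term independent of
$\lambda$.

If a function of $t$ is a finite sum of half-odd powers of $t$, plus a constant,
plus $o(1)$ as $t\to0$, we write $\fp$ for the constant. Fix
$p_0\in\mathcal P$ and define
\begin{equation}\label{Z}
Z[p]=\exp\Big(-\tfrac12\,\fp\big(\Gamma_t[p]-\Gamma_t[p_0]\big)\Big).
\end{equation}
Appendix~\ref{heat} shows that the finite part exists. The choice of $p_0$
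affects only the normalization.

To differentiate $Z$ we need the kernel $G^{ab}_{mn}(y,y')$ of $J^{-1}$, taken
with respect to the product above. Let $H_t$ and $G_t$ be the kernels of
$e^{-t(\Delta+1)}$ and $Qe^{-t(\Delta+1)}$, so that $G=\int_0^\infty\dd t\,G_t$
off the diagonal. Let $r$ be the distance from $y$ to $y'$. In
appendix~\ref{heat} we show that near the diagonal
\begin{equation}\label{split}
G^{ab}_{mn}=\delta^{ab}S_{mn}+W^{ab}_{mn},\qquad
S_{mn}=\frac{U_{mn}}{r^5}
 =\frac{\ii}{4\pi r^3}\,(3u_mu_n-h_{mn})+O(r^{-2}).
\end{equation}
Here $u$ is the unit tangent of the connecting geodesic. The kernel $U$ is smooth,
is constructed locally from $h_{mn}$, and does not depend on $V$. Both $S$ and $W$
are symmetric kernels.

The remainder $W$ is non-local. It can be made as often differentiable as we
wish, and its derivatives on the diagonal are
\begin{equation}\label{W}
(AW)(x,x)=\fp\int_t^\infty\dd\tau\;(AG_\tau)(x,x)
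\end{equation}
for differential operators $A$ in $y$ and $y'$. The right hand side makes sense
for $A$ of any order, and we take it to define the full Taylor series of $W$. The
same appendix gives
\begin{equation}\label{first}
\hat g_{mn}(x)\,Z=\tfrac\hbar2\,W^{aa}_{mn}(x,x)\,Z .
\end{equation}

Higher derivatives at distinct points follow by induction. The kernel $G$ inverts
the operator $\eps^{mkn}\partial_k+\ii p^{mn}$, so its variation is
$-\ii\,G\,\delta p\,G$. If $\delta p$ vanishes near $x$, then $S$ does not change
near $(x,x)$, and $W(x,x)$ has the same variation. Hence, for $y\ne y_1,y_2$,
\begin{equation}\label{recur}
\hat g_{mn}(y)\;\tfrac\hbar2G^{ab}_{kl}(y_1,y_2)
 =\big(\tfrac\hbar2\big)^2\Big(G^{ac}_{km}(y_1,y)\,G^{cb}_{nl}(y,y_2)
 +(m\leftrightarrow n)\Big),
\end{equation}
and for $y_1=y_2$ this holds with $W$ on the left hand side.

Equations \eqref{first} and \eqref{recur} are the recursion for Wick's theorem.
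At distinct points, $Z^{-1}\hat g(y_1)\cdots\hat g(y_N)Z$ is therefore a smooth
function, obtained as follows. Replace each $\hat g_{mn}(y_i)$ by
$e^a_m(y_i)e^a_n(y_i)$ and sum over all pairings of the factors $e$. A line
between different points stands for $\frac\hbar2G(y_i,y_j)$. A line from a point
to itself stands for $\frac\hbar2W(y_i,y_i)$.

\subsection*{The regularized constraints}
We regularize all local polynomials by one rule, applied to each term
\eqref{mono}. The factors are moved to the points $y_i=\exp_x(\epsilon z_i)$, with
$z_i\in T_x\Sigma\simeq\mathbb R^3$. Their indices are parallel transported back
to $x$ along the radial geodesics.

The positions are averaged with a smooth, real, $O(3)$ invariant function
$\chi(z_1,\dots,z_N)$. It has compact support in the set where the $z_i$ are
distinct, and it satisfies
\begin{equation}\label{chi}
\int\dd^{3N}z\;\chi=1,\qquad
\int\dd^{3N}z\;\chi\;q(z)\prod_{(i,j)\in E}|z_i-z_j|^{-m_{ij}}=0 .
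\end{equation}
The second condition is imposed for all non-empty sets $E$ of pairs $i<j$, all
positive odd $m_{ij}\le L$, and all polynomials $q$ of degree at most $L$, where
$L=3(5N+2\nu)$. Appendix~\ref{limit} shows that such functions exist.

We also need the local kernel
\begin{equation}\label{X}
X_{mn,kl}(y,y')=\tfrac34\big(S_{mk}S_{nl}+S_{ml}S_{nk}\big)(y,y')
\end{equation}
and the quadratic expression
\begin{equation}\label{Theta}
\Theta(y)=-\frac{16\pi^2}{9}\,\eta^6\,(h^{mn}g_{mn})(y)
 \int_{|u|=1}\frac{\dd^2u}{4\pi}\,(h^{kl}g_{kl})(\exp_y\eta u),
\qquad \eta=\epsilon^{6N+\nu+1}.
\end{equation}
The regularized polynomial $P_\epsilon(x)$ is obtained from $P(x)$ by replacing
$D^{\alpha_1}g\cdots D^{\alpha_N}g$ with
\begin{equation}\label{reg}
\int\dd^{3N}z\;\chi(z)\sum_\sigma\;
 \prod_{(i,j)\in\sigma}
 \Big(-\Theta(y_i)\,D^{\alpha_i}_{y_i}D^{\alpha_j}_{y_j}X(y_i,y_j)\Big)
 \prod_{l\notin\sigma}D^{\alpha_l}g(y_l).
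\end{equation}
Here $\sigma$ runs over all sets of disjoint pairs $i<j$, including the empty set,
and $l$ runs over the unpaired indices. The operator $\hat P_\epsilon(x)$ results
from inserting \eqref{op}. For small $\epsilon$ it contains only derivatives at
distinct points.

The term $\sigma=\emptyset$ is an ordinary point splitting. For a smooth classical
metric all other terms are $O(\eta^6\epsilon^{-3N-\nu})$, so that
\begin{equation}
\lim_{\epsilon\to0}P_\epsilon(x)=P(x)
\end{equation}
as phase space functions. For the same reason, $\hat P_\epsilon\Psi$ tends to the
unregularized $\hat P\Psi$ whenever the functional derivatives of $\Psi$ are
smooth across the diagonals.

The expression \eqref{reg} is homogeneous of degree $N$ in the metric and does not
contain $\hbar$. It is covariant under orientation preserving diffeomorphisms,
uses only the fields within a distance $O(\epsilon)$ of $x$, and does not depend
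on $V$. On our state $\Theta$ will act as $\hbar^2$, and the extra terms will then
perform a normal ordering.

\subsection*{Solving the constraints}
For a local polynomial $P$, define $\langle P\rangle_x$ as follows. Substitute
$g_{mn}=e^a_me^a_n$, and sum over all pairings of the factors $e$, using the
contraction
\begin{equation}\label{cov}
\big\langle D^\alpha e^a_m\;D^\beta e^b_n\big\rangle_x
 =\tfrac\hbar2\,\big(D^\alpha_yD^\beta_{y'}W^{ab}_{mn}\big)(x,x).
\end{equation}
Our result is the following.

\begin{quote}\itshape
For every $\Sigma$ and $V$, formula \eqref{Z} defines a nowhere vanishing
functional on $\mathcal P$, with these properties.

{\rm(a)} It satisfies $\hat\HH[v]\,Z=0$ for every vector field $v$.

{\rm(b)} For every local polynomial $P$, every $p\in\mathcal P$ and every
$x\in\Sigma$,
\[
\lim_{\epsilon\to0}\hat P_\epsilon(x)\,Z[p]=\langle P\rangle_x\,Z[p].
\]

{\rm(c)} The limit vanishes if $P$ is null. In particular, $Z$ is annihilated by
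the polynomial form of the self-dual curvature, and it solves the Wheeler DeWitt
equation
\begin{equation}\label{wdw}
\lim_{\epsilon\to0}\hat\CC_\epsilon(x)\,Z[p]=0 .
\end{equation}

{\rm(d)} The limit in {\rm(b)} does not vanish identically if $P$ is a power of
$g=\det g_{mn}$, or if $P$ is either of the two terms of \eqref{C}.
\end{quote}

For (a), note that the spectrum of $c$ is invariant under all orientation
preserving diffeomorphisms that preserve $V$ up to isomorphism. So are $\Gamma_t$
and $Z$. These diffeomorphisms include the flows of vector fields. Hence
$\hat\HH[v]=-\int(\mathcal L_vp^{mn})\,\hat g_{mn}$ annihilates $Z$, with no need
for a regularization.

Statement (b) is proved in appendix~\ref{limit}. In outline, we insert $G=S+W$
into the Wick sum. The terms with $\sigma\ne\emptyset$ cancel the graphs in which
two points are joined by two lines $S$. Every other graph containing a line $S$ is
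odd in some distance, and \eqref{chi} removes it. Only the graphs made of $W$
survive.

For (c), the essential fact is that $W$ solves the homogeneous equation. By
\eqref{JQ} we have $J_yG_\tau=-\partial_\tau H_\tau$. So \eqref{W} gives, for
every differential operator $A$,
\begin{equation}\label{noanom}
(AJ_yW)(x,x)=\fp\,(AH_t)(x,x)=0 .
\end{equation}
The last equality holds because in three dimensions the expansion of
$(AH_t)(x,x)$ contains only half-odd powers of $t$.

Thus the Taylor series of $W$ is a formal solution of \eqref{lin} in its first
argument, and by symmetry also in its second. The covariance \eqref{cov} is a
symmetric tensor $w$ over the space of $\nu$-jets of $e$ at $x$, and we have just
shown that $w\in\mathcal S_x\otimes\mathcal S_x$. In linear coordinates $e^I$ on
the jet space, the sum over pairings is
\begin{equation}
\langle P\rangle_x=\exp\Big(\tfrac12\,w^{IJ}
 \frac{\partial}{\partial e^I}\frac{\partial}{\partial e^J}\Big)P\;\Big|_{e=0}.
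\end{equation}
All derivatives here are tangent to $\mathcal S_x$, and a null polynomial vanishes
identically on $\mathcal S_x$. This proves (c).

For (d), rescale $p\mapsto\ell p$, so that $h_{mn}\mapsto\ell^2h_{mn}$. At the end
of appendix~\ref{heat} we find that in an $h$-orthonormal frame
\begin{equation}\label{flat}
W^{ab}_{mn}(x,x)=\frac{\ii}{6\pi}\,\delta^{ab}\delta_{mn}+O(1/\ell).
\end{equation}
As $\ell\to\infty$, the nine components of $e(x)$ therefore have the moments of
independent Gaussian variables with variance $s=\ii\hbar/12\pi$. So
$\langle g^k\rangle_x=\langle(\det e)^{2k}\rangle_x$ tends to a positive multiple
of $s^{3k}$. For $k=1$ the limit is $6s^3$.

In this limit $g_{mn}/s$ has the moments of a $3\times3$ Wishart matrix with three
degrees of freedom. Weighting with its determinant raises that number to five. For
five degrees of freedom, the trace of the square has mean $135$, and the square of
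the trace has mean $255$. The first term of \eqref{C} thus tends to
\begin{equation}
6\,\big(135-\tfrac{255}2\big)\,s^5=45\,s^5\neq0 .
\end{equation}
By (c), $\langle g^2R\rangle_x$ has the same limit. This proves (d). The state
does not owe its existence to the factors of $g$ in \eqref{C}: the kinetic and
curvature terms are separately non-zero, and they cancel.

\subsection*{Two examples}
Let $h_{mn}$ be the round metric of radius $\ell$ on $S^3$. For each of the three
components of $V$, the eigenvalues of $c$ are $\pm k/\ell$ with $k\ge2$, of
multiplicity $k^2-1$. Hence
\[
\ell\,\partial_\ell\Gamma_t=-3\sum_{k\in\mathbb Z}
 \Big(k^2-1-\ell^2+\frac{\ell^2(1+\ell^2)}{k^2+\ell^2}\Big)\,
 e^{-t(1+k^2/\ell^2)} .
\]
By Poisson summation the polynomial terms have no finite part, and we obtain
\begin{equation}\label{sphere}
\partial_\ell\log Z=\frac{3\pi}{2}\,(1+\ell^2)\coth\pi\ell .
\end{equation}
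For large $\ell$ this agrees with \eqref{first} and \eqref{flat}. The
singularities nearest to $\ell=0$, other than $\ell=0$ itself, are at
$\ell=\pm2\ii$. These are the imaginary momenta at which a round metric solves the
classical constraints, and they describe spheres in flat Euclidean space.

Next take the unit torus with $p^{mn}={\rm diag}(\ell^2,1,1)$, so that
$h_{mn}={\rm diag}(1,\ell^2,\ell^2)$. Let $V$ have as its only holonomy a rotation
by $\theta$ around the first cycle. In flat space, at a distance $r$ along the
first axis, $G_{11}=\ii(1+r)e^{-r}/2\pi r^3$. The method of images and
\eqref{first} give
\begin{equation}
\lim_{\ell\to\infty}\frac{\partial\log Z}{\partial(\ell^2)}
 =\frac1{4\pi}+\frac1{2\pi}\sum_{k\ge1}(1+2\cos k\theta)\,
 \frac{(1+k)\,e^{-k}}{k^3}.
\end{equation}
This growth rate is a non-constant continuous function of $\theta$, and functions
with different growth rates are linearly independent. On the torus, one and the
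same equation \eqref{wdw} therefore has uncountably many linearly independent
solutions. They realize the topological degeneracy of the vacuum that was expected
in \cite{matschull}.

\section{Other solutions and anomalies}
The anomalous term of \cite{matschull} came from reordering dreibein operators at
one point. Nothing of that kind can appear here, since only Lorentz invariant
variables are quantized. A Lorentz invariant anomaly could still have appeared,
through a local term on the right hand side of \eqref{noanom}. It is absent
because space has odd dimension. The vacuum therefore needs no modification of
Dirac's conditions.

The tools behind this mechanism come from quantum field theory on curved space.
Normal ordering with respect to a local parametrix, and its good behaviour in odd
dimensions, are discussed by Hollands and Wald \cite{hw}. The agreement of point
splitting with spectral regularization was studied by Moretti \cite{moretti}. The
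new ingredients are the Gaussian form of the gravitational vacuum, and a
realization of this normal ordering by functional derivatives with respect to
$p^{mn}$ alone.

Earlier solutions of the full constraints are of a different nature. The loop
solutions of \cite{js} describe degenerate metrics. The Chern Simons state
\cite{kodama} needs a cosmological constant and is a functional of a complex
connection, and its form in real variables is an unevaluated functional integral
\cite{paternoga}. Kowalski-Glikman and Meissner \cite{kgm} found solutions that
depend on the volume and the integrated scalar curvature. They adjust an ordering
parameter and replace divergent powers of the regulator by finite constants. The
functionals of Ita and Soo \cite{ita} depend on the regulator and concentrate on
metrics of constant scalar curvature. Thiemann \cite{thiemann} has recently
defined a polynomial constraint as a normal ordered quadratic form, in a Fock
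representation that requires matter fields.

By contrast, $Z$ is a fixed, explicit, non-local functional of a real ADM
variable. The limit \eqref{wdw} exists as it stands, with no divergent constant to
be reinterpreted and no expansion in $\hbar$ or in gradients. We know of no
earlier solution of pure gravity in $3+1$ dimensions with these properties.

The result has limits. Like any statement about the Wheeler DeWitt operator, it
refers to a chosen regularization \cite{tsamis}. Ours is adapted to the short
distance behaviour of the state, as normal ordering always is. It is complex, and
it depends on the orientation of $\Sigma$. It is not fitted to the constraint,
however. The same rule applies to all local polynomials, manifolds and bundles,
and the limit in (b) does not depend on the choice of $\chi$.

We have also not proved that the commutator of two hamiltonian constraints closes
on a larger space of states, and we have not constructed a scalar product. The
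state is defined only for positive definite momenta. It grows too fast in
\eqref{sphere} for an ordinary Fourier transformation back to the metric, so its
identification with \eqref{old} remains formal. What has been proved is that it
has the properties for which \eqref{old} was designed. It is annihilated by the
self-dual curvature, it carries the expected topological labels, and it solves all
the constraints exactly.

\appendix
\section{The heat kernel and the determinant}\label{heat}
We use the following standard facts \cite[chapter 2]{bgv}. Near the diagonal, and
for $t\le1$,
\begin{equation}\label{mp}
H_t=(4\pi t)^{-3/2}e^{-r^2/4t}\sum_{j=0}^{j_0}t^ja_j(y,y')
 +O\big(t^{\,j_0-(3+l)/2}\big)
\end{equation}
in the $C^l$ norm. The $a_j$ are smooth and are determined by $h_{mn}$ near the
connecting geodesic. Since $V$ is flat, they are proportional to $\delta^{ab}$ and
otherwise independent of $V$. Away from the diagonal, $H_t$ vanishes to all orders
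as $t\to0$. For $t\to\infty$ it decays exponentially, with all its derivatives.
All this holds smoothly and uniformly on compact smooth families of metrics. In
particular, $(AH_t)(x,x)$ has an expansion in half-odd powers of $t$ for every
differential operator $A$.

\subsection*{The Green function}
Subtracting the integral over $t>1$ from a gamma function gives
\begin{equation}
\int_0^1\dd t\;t^{j-3/2}e^{-r^2/4t}
 =\Gamma(\tfrac12-j)\Big(\frac r2\Big)^{2j-1}
 +\sum_{k\ge0}\frac{(-r^2/4)^k}{k!\,(j-k-\frac12)} .
\end{equation}
The series is an entire function of $r^2$. Its coefficients are exactly the finite
parts of the integrals of the Taylor coefficients of the integrand. Let $S$ be the
symmetric part of the kernel
\begin{equation}
Q_y\sum_{j=0}^{j_0}\frac{\Gamma(\frac12-j)}{(4\pi)^{3/2}}
 \Big(\frac r2\Big)^{2j-1}a_j(y,y'),
\end{equation}
with the factor $\delta^{ab}$ omitted. The kernels $G$ and $G_t$ are symmetric. So
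\eqref{mp} shows that $W=G-S$ is of any prescribed finite differentiability once
$j_0$ is large, and that its derivatives are given by \eqref{W}. In \eqref{reg} we
take $j_0$ so large that $W$ is $5N+3\nu+1$ times continuously differentiable.

Since $r^2$ is smooth and $Q$ is of second order, $S=U/r^5$ with $U$ smooth. Also
$D^\alpha S=O(r^{-3-|\alpha|})$. The leading term comes from
$-\ii\,\dd\dd^\dagger$ and equals $\ii\,\partial_m\partial_n(4\pi r)^{-1}$. This
proves \eqref{split}.

\subsection*{The variation of the determinant}
Consider a segment $p+s\,\delta p$ in $\mathcal P$, and define the matrix field
$B$ by $(\alpha,B\beta)=\int\dd^3x\,\delta p^{mn}\alpha^a_m\beta^a_n$. The
non-zero eigenvalues of $c$ are those of $\dd\,*$ on the exact two-forms. This
space does not depend on $s$, and on it $\dd\,*$ has a compact inverse,
self-adjoint for an analytically varying scalar product. The eigenvalues and real
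normalized eigenforms can therefore be chosen analytic in $s$
\cite[chapter VII]{kato}.

The eigenvalue equation is $\int\beta^a\wedge\dd\alpha^a=\lambda\,(\beta,\alpha)$
for all $\beta$. Differentiating it and setting $\beta=\alpha$ gives
$\dot\lambda=-\lambda\,(\alpha,B\alpha)$. In particular
$|\dot\lambda|\le\|B\|\,|\lambda|$. So no eigenvalue reaches zero, and by Weyl's
law $\Gamma_t$ may be differentiated term by term. Using
$cJ^{-1}=1-\ii J^{-1}$, we find
\begin{align}
\dot\Gamma_t&=-\Tr\big(B\,c\,J^{-1}e^{-t(\Delta+1)}\big)\nonumber\\
 &=\int\dd^3x\;\delta p^{mn}\Big(-(H_t)^{aa}_{mn}(x,x)
  +\ii\int_t^\infty\dd\tau\,(G_\tau)^{aa}_{mn}(x,x)\Big).
\end{align}
Uniformly in $s$, this is a sum of half-odd powers of $t$, a constant, and $o(1)$.
By \eqref{W} the constant is $\ii\int\dd^3x\,\delta p^{mn}W^{aa}_{mn}(x,x)$.

Integrating along the segment from $p_0$ to $p$ shows that the finite part in
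\eqref{Z} exists. Integrating along an arbitrary segment gives
\[
\delta\log Z=-\frac\ii2\int\dd^3x\;\delta p^{mn}\,W^{aa}_{mn}(x,x),
\]
which is \eqref{first}.

\subsection*{Large momenta}
In $h$-orthonormal frames, the rescaling $h_{mn}\mapsto\ell^2h_{mn}$ multiplies
the successive terms in the short time expansion of $e^{t}G_t(x,x)$ by decreasing
powers of $\ell$. The term of order $\ell^0$ is that of flat space. Keep all terms
with negative powers of $t$. The remainder is then $O(\ell^{-3})$ uniformly for
$t>0$, because the diagonal values of $e^{-t\Delta}$ and its derivatives stay
bounded at large times. Up to $O(1/\ell)$, formula \eqref{W} therefore gives
$\delta^{ab}\delta_{mn}$ times
\[
-\ii\,\fp\int_t^\infty\dd\tau\,\frac{e^{-\tau}}{(4\pi\tau)^{3/2}}
 \Big(1+\frac1{2\tau}\Big)
 =-\ii\,\frac{\Gamma(-\frac12)+\frac12\Gamma(-\frac32)}{(4\pi)^{3/2}}
 =\frac{\ii}{6\pi}.
\]
This is \eqref{flat}.

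\section{Removing the point splitting}\label{limit}
\subsection*{The averaging function}
The polynomials $|z_i-z_j|^2$, $i<j$, are irreducible and pairwise not
proportional. Hence no non-empty product of distinct ones is a square in the field
$\mathbb R(z)$. By the usual theory of quadratic extensions, the products
$\prod_{(i,j)\in E}|z_i-z_j|$, including the empty product, are linearly
independent over $\mathbb R(z)$.

Let $\mathcal F$ be the finite dimensional space spanned by the functions that
multiply $\chi$ in the second condition of \eqref{chi}. Each of them is a rational
multiple of such a product with $E\ne\emptyset$. So the constant function $1$ is
not in $\mathcal F$.

Integration against a basis of $\mathcal F\oplus\mathbb R\,1$ thus gives linearly
independent functionals on the test functions supported where the $z_i$ are
distinct. Some test function therefore satisfies \eqref{chi}. Since $\mathcal F$
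is $O(3)$ invariant, we may average that function over $O(3)$.

\subsection*{Proof of statement (b)}
Apply the operator \eqref{reg} to $Z$, divide by $Z$, and expand by Wick's
theorem. Write $G=S+W$ in every line between different points. We proceed in three
steps.

\emph{First, $\Theta$ may be replaced by $\hbar^2$.} Each factor $\Theta$
contributes a close pair of vertices, at distance $\eta$. Any other two vertices
are at least a constant times $\epsilon$ apart. A graph has $N$ lines, and the
factors $X$ contain at most $N$ more kernels $S$. Including the derivatives,
everything except the lines inside close pairs is therefore
$O(\epsilon^{-6N-\nu})$.

Suppose that a close pair is joined by two lines $S$. It then forms a component of
the graph by itself. By \eqref{split} and \eqref{X}, its two contractions add up to
\[
-\frac{16\pi^2}9\,\eta^6\,\hbar^2\,h^{mn}h^{kl}X_{mn,kl}
 =-\frac{16\pi^2}9\,\eta^6\,\hbar^2\cdot\frac32\cdot
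  \frac{-6}{16\pi^2\eta^6}+O(\eta)=\hbar^2+O(\eta).
\]
In every other case the pair, together with its prefactor $\eta^6$, contributes
$O(\eta^3)$. Replacing each $\Theta$ by the number $\hbar^2$ thus causes a total
error $O(\eta\,\epsilon^{-6N-\nu})=O(\epsilon)$.

\emph{Second, the double lines cancel.} After this replacement, all terms are
graphs on the points $y_1,\dots,y_N$. Two points joined by two lines $S$ form a
component by themselves. Summed over the two contractions and the indices of $V$,
its value is $\hbar^2X(y_i,y_j)$, with the derivatives $D^{\alpha_i}$ and
$D^{\alpha_j}$ applied.

Take a graph with $k$ such components. It occurs once for each subset $\sigma$ of
them, with the sign $(-1)^{|\sigma|}$. The total coefficient is $(1-1)^k$. So
exactly those graphs remain in which any two points are joined by at most one
line $S$.

\emph{Third, single lines do not contribute.} Consider a remaining graph, and let
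$E$ be the set of pairs joined by a line $S$. Suppose that $E\ne\emptyset$. After
differentiation and parallel transport, the graph is a sum of terms
\begin{equation}\label{term}
\Phi(y_1,\dots,y_N)\prod_{(i,j)\in E}r(y_i,y_j)^{-k_{ij}},\qquad
k_{ij}\ \text{odd},\qquad \sum k_{ij}\le M=5N+2\nu ,
\end{equation}
where $\Phi$ is $M+1$ times continuously differentiable.

Since $r^2$ is smooth, the Taylor coefficients in $\epsilon$ of $\Phi$ and of
\[
\epsilon^{-2}\,r(y_i,y_j)^2=|z_i-z_j|^2+O(\epsilon)
\]
are polynomials in $z$. At order $\epsilon^k$ their degrees are $k$ and $k+2$,
respectively. Expand \eqref{term} through order $\epsilon^0$. The remainder is
$O(\epsilon)$, uniformly on the support of $\chi$.

Each coefficient in this expansion is a sum of terms
$q(z)\prod_E|z_i-z_j|^{-m_{ij}}$, with $m_{ij}$ odd and with
$m_{ij},\ \deg q\le3M=L$. By \eqref{chi} all of them integrate to zero. The graph
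therefore vanishes as $\epsilon\to0$.

Only the graphs made entirely of $W$ are left. They are continuous on the
diagonal and $\int\chi=1$, so they converge to their values at
$y_1=\dots=y_N=x$. By the Leibniz rule, their sum is the sum over pairings with
the contraction \eqref{cov}. This proves (b).

\end{document}
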